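\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\heading}[1]{\medskip\noindent\textbf{\sffamily #1}}
\newcommand{\step}[2]{\smallskip\emph{Step #1. #2}}

\title{A short proof of the boundedness of Fano type fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkar proved that $\ep$-lc log Calabi-Yau fibrations of Fano type, of bounded degree over a bounded base, form a bounded family. We give a short proof of this theorem, in full generality, from earlier results on Fano varieties and complements. The main point is to find, by Hodge theory on a smooth birational model, divisors of bounded degree which span the relative N\'eron-Severi space, and to place them in the support of a single klt complement.
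\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction}

The ground field is algebraically closed and has characteristic zero.

The minimal model program turns a uniruled variety into a fibration whose general fibre is Fano, so it is natural to ask when such fibrations are bounded. Over a point the answer is given by the BAB theorem \cite{B21}: it is enough to bound the dimension and the singularities. Over a base of positive dimension the Hirzebruch surfaces show that the twisting of the fibration has to be bounded too. Birkar \cite{B24} proved that nothing more is needed. Our purpose is to give a simpler proof of his theorem.

\heading{Fano type fibrations.}
Given a contraction $X\to Z$, the variety $X$ is \emph{of Fano type over $Z$} if there is a klt pair $(X,C)$ with $-(K_X+C)$ ample over $Z$. The following notion is that of \cite[Definition 1.1]{B24}.

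\begin{defn}\label{d-fib}
Fix natural numbers $d,r$ and a real number $\ep>0$. Suppose $f\colon X\to Z$ is a contraction of normal projective varieties, $B\ge 0$ is an $\R$-divisor on $X$, and $A$ is a very ample divisor on $Z$. We call $(X,B)\to Z$ a \emph{$(d,r,\ep)$-Fano type fibration} if
\begin{itemize}
\item $\dim X=d$ and $(X,B)$ is $\ep$-lc,
\item $X$ is of Fano type over $Z$,
\item $A^{\dim Z}\le r$, and
\item $K_X+B\sim_\R f^*L$ for an $\R$-divisor $L$ such that $A-L$ is ample.
\end{itemize}
\end{defn}

In the presence of the other conditions, the second one is equivalent to bigness of $-K_X$ over $Z$. The morphism $f$ may be birational, and $K_X$ need not be $\Q$-Cartier.

\heading{Boundedness.}
We prove \cite[Theorem 1.2]{B24} in the following form, which is convenient for induction.

\begin{thm}\label{t-main}
For all $d,r,\ep$ as above there is a number $c$ with the following property. If $(X,B)\to Z$ is a $(d,r,\ep)$-Fano type fibration, then $X$ carries a very ample divisor $J$ with
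$$
J^d\le c,\qquad f^*A\cdot J^{d-1}\le c,\qquad B\cdot J^{d-1}\le c.
$$
In particular, the varieties $X$ form a bounded family.
\end{thm}

The bound on the degree of $B$ gives the logarithmic version \cite[Theorem 1.3]{B24} at once.

\begin{thm}\label{t-log}
Fix $d,r,\ep$ and a real number $\delta>0$. Let $(X,B)\to Z$ run through the $(d,r,\ep)$-Fano type fibrations, and let $\Delta$ run through the divisors with $0\le\Delta\le B$ whose non-zero coefficients are at least $\delta$. Then the couples $(X,\Supp\Delta)$ form a bounded family.
\end{thm}

\heading{The method.}
By a theorem of Hacon, M$^{\rm c}$Kernan and Xu, it is enough to find a log birationally bounded pair $(X,\Theta)$ with $K_X+\Theta$ ample, whose coefficients and log discrepancies stay away from zero. As in \cite{B24}, we obtain $\Theta$ by perturbing a klt complement whose components span $N^1(X/Z)$. The difficulty is to find that complement.

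We first construct a smooth birational model $W\to Z$ of $X$ in a bounded family. The Picard number of $W$ may jump on a dense subset of the parameter space. However, $H^2(W,\OO_W)$ comes from $Z$, so every rational class in $H^2(W)$ orthogonal to $H^2(Z)$ is algebraic. These classes form a local system, and this gives divisors of bounded degree spanning $N^1(W/Z)$. A lower bound on thresholds allows us to put the corresponding divisors of $X$ into an lc complement. The klt complement is then the average of two lc complements plus a multiple of a principal divisor.

\heading{Earlier work.}
Several of the ideas below are borrowed. The use of hyperplane sections and lengths of extremal rays to obtain nefness, and the bounding of volumes by subtracting pullbacks from the base, are due to Jiang \cite{J} and are also used in \cite{B24}. The averaging of boundaries in Proposition \ref{p-threshold} comes from the proof of \cite[Theorem 1.6]{B21}, and is applied in \cite{B24} to divisors pulled back from $Z$. The passage from lc to klt complements through a bounded model follows the idea of \cite[Proposition 7.13]{B19}.

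The topological study of relative N\'eron-Severi groups in families goes back to Koll\'ar and Mori \cite[\S 12]{KM92}. The results closest to Proposition \ref{p-NS} that we know are those of Choi, Li and Zhou \cite{CLZ} on families of Fano type varieties, and of Han, Qi and Zhuang \cite[Theorem 4.13, Corollary 4.17]{HQZ}. The latter use constancy of relative Picard groups to bound the crepant models of an already bounded set of log Fano fibrations. We work instead on $W$, which need not be of Fano type over $Z$, before any such boundedness is known.

\section{\bf Further results and remarks}

\heading{Singularities and generalised pairs.}
Two more results of \cite{B24}, its Theorems 1.4 and 2.3, follow quickly.

\begin{thm}\label{t-sing}
There is $t>0$, depending only on $d,r,\ep$, such that $(X,B+tP)$ is klt whenever $(X,B)\to Z$ is a $(d,r,\ep)$-Fano type fibration, $P\ge 0$ is $\R$-Cartier, and one of $f^*A+B-P$ and $f^*A-K_X-P$ is pseudo-effective.
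\end{thm}

\begin{thm}\label{t-gen}
Theorems \ref{t-main} and \ref{t-log} remain true if, in Definition \ref{d-fib}, the pair $(X,B)$ is replaced by a generalised $\ep$-lc pair $(X,B+M)$ whose nef part is globally nef, and $K_X+B$ is replaced by $K_X+B+M$.
\end{thm}

We do not revisit the statements of \cite{B24} on discriminants, or on klt complements containing a prescribed divisor. Our proof does not need them.

\heading{Comparison with the original proof.}
Both proofs rest on the main theorems of \cite{B19,B21} and on \cite[Theorem 1.6]{HMX14}. What we simplify is the deduction from them. In \cite{B24}, boundedness, thresholds and klt complements are treated by a simultaneous induction. Here Theorem \ref{t-main} is the only induction hypothesis. There are three further savings.

First, \cite{B24} constructs generators of $N^1(X/Z)$ by a second induction, on the Picard number, after settling the relatively Fano case. Divisorial contractions, small contractions and Mori fibre spaces are handled separately, using \cite{HX}, \cite{MST}, and the canonical bundle formula with \cite{B16}, respectively. Proposition \ref{p-NS} replaces all of this.

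Second, our threshold bound applies to every member of $|2f^*A-K_X|_\R$ before $X$ is known to be bounded. As a result the klt complement is given by one formula, with no lifting of complements from hyperplane sections. The divisor computing the threshold is not turned into an lc place, so we make no appeal to the ACC for lc thresholds.

Third, one consequence of the cone theorem gives both nefness and the volume bound, and one regularity estimate gives both birationality and global lc complements. No bound on Cartier indices and no effective base point freeness is needed.

We use no result of \cite{B24}, nor the later local results on Fano fibrations in \cite{B23,O}.

\heading{Plan of the paper.}
Section 3 fixes notation and states the results that we quote. Theorems \ref{t-main}, \ref{t-log} and \ref{t-sing} are proved in Section 4, and Theorem \ref{t-gen} in Section 5.

\section{\bf Preliminaries}

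We use freely the negativity lemma, inversion of adjunction, Kawamata-Viehweg vanishing and the base point free theorem; see \cite{KM98}. Log discrepancies are denoted by $a(T,X,B)$. For an $\R$-Cartier divisor $D$ and a prime divisor $T$ over $X$, the coefficient of $T$ in the pullback of $D$ is $\mu_TD$. The space $N^1(X/Z)$ is taken with rational coefficients.

\subsection{Divisors and degrees}
Let $X$ be a normal projective variety of dimension $d$. We write $D\preceq D'$ if $D'-D$ is $\R$-linearly equivalent to an effective divisor. This relation is preserved by birational pushdown and, for $\R$-Cartier divisors, by birational pullback. It implies $\vol(D)\le\vol(D')$. Volumes do not decrease under birational pushdown. For a very ample divisor $J$ put $\deg_JD=D\cdot J^{d-1}$.

\begin{lem}\label{l-degree}
\emph{(1)} If $D\succeq 0$, then $D\preceq(\deg_JD)J$. If $D\ge 0$ is integral and $e\ge\deg_JD$ is an integer, then some member of $|eJ|$ is $\ge D$.

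\emph{(2)} The number $|\deg_JK_X|$ is bounded in terms of $d$ and $J^d$.
\end{lem}
\begin{proof}
For (1) we may assume that $D$ is prime. A finite linear projection $X\to\PP^d$ maps $D$ onto a hypersurface of degree at most $\deg_JD$, and we pull this hypersurface back. For (2), apply adjunction to a general curve section, whose genus is bounded in terms of its degree $J^d$.
\end{proof}

By the theory of Chow varieties, a set of $d$-dimensional couples $(X,S)$, with $S$ reduced, is bounded exactly when each $X$ has a very ample $J$ with $J^d$ and $\deg_JS$ uniformly bounded. A set of pairs $(X,\Theta)$ is \emph{log birationally bounded} if there are birational maps $W\bir X$ and couples $(W,\Sigma)$ in a bounded set such that $\Sigma$ contains the birational transform of $\Supp\Theta$ and all divisors contracted by $W\bir X$.

\subsection{Birational models of a fibration}\label{ss-models}
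For a fibration as in Definition \ref{d-fib} we always write
$$
H=f^*A,\qquad N=2H-K_X.
$$
From $H-K_X\sim_\R B+f^*(A-L)$ we get
\begin{equation}\label{e-N}
0\preceq B\preceq N,\qquad 0\preceq H\preceq N,\qquad \pm K_X\preceq N,\qquad lH-K_X\preceq lN\quad(l\ge 1).
\end{equation}

Let $W\bir X$ be a birational map over $Z$ from a normal projective variety, and let $p\colon V\to X$ and $q\colon V\to W$ be a common resolution. If $K_X+\Gamma$ is $\R$-Cartier, define $\Gamma_W$ by
$$
K_W+\Gamma_W=q_*p^*(K_X+\Gamma).
$$
Suppose $K_X+\Gamma$ is $\R$-linearly equivalent to the pullback of a divisor on $Z$. Then $K_W+\Gamma_W$ is equivalent to the pullback of the same divisor, and $(X,\Gamma)$ and $(W,\Gamma_W)$ have the same log discrepancies.

By \cite{BCHM}, $X$ has a small $\Q$-factorialisation. On it, any divisor which is big over $Z$ has an MMP over $Z$, ending with a model where it is nef and big over $Z$. Both operations produce $(d,r,\ep)$-Fano type fibrations. Also, an exceptional divisor with log discrepancy at most $1$ over a klt pair is the only exceptional divisor of some projective birational morphism from a $\Q$-factorial variety \cite[Corollary 1.4.3]{BCHM}.

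\subsection{Fano varieties, thresholds and complements}

\begin{thm}[{\cite[Theorem 1.1]{B21}, \cite[Theorem 1.2]{B19}}]\label{t-BAB}
Fix $d$ and $\ep>0$. The projective varieties $X$ of dimension $d$ which admit an $\ep$-lc pair $(X,C)$ with $-(K_X+C)$ nef and big form a bounded family. There is $m=m(d,\ep)$ such that, when $C=0$, the system $|-mK_X|$ defines a birational map.
\end{thm}

\begin{thm}[{\cite[Theorem 1.8]{B21}}]\label{t-lct}
Given $d,c$ and $\ep>0$, there is $t>0$ with the following property. Let $(X,B)$ be a projective $\ep$-lc pair of dimension $d$, let $J$ be very ample, and let $P\ge 0$ be $\R$-Cartier. If $J^d$, $\deg_JB$ and $\deg_JP$ are at most $c$, then $(X,B+tP)$ is klt.
\end{thm}

In \cite{B21} it is assumed that $J-B$ and $J-P$ are pseudo-effective. By Lemma \ref{l-degree} this holds after replacing $J$ with $\lceil c\rceil J$.

\begin{thm}[{\cite[Theorem 1.8]{B19}}]\label{t-compl}
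Given $d,j$, there is a natural number $m$ with the following property. Let $(X,\Delta)$ be an lc pair of dimension $d$ with $j\Delta$ integral, and let $X\to Z$ be a contraction with $\dim Z>0$. Suppose $X$ is of Fano type over $Z$ and $-(K_X+\Delta)$ is nef over $Z$. Then, over a neighbourhood of any given point of $Z$, there is $\Delta^+\ge\Delta$ with $(X,\Delta^+)$ lc and $m(K_X+\Delta^+)\sim 0$.
\end{thm}

\subsection{Pairs of general type and the cone theorem}

\begin{thm}[{\cite[Theorem 1.6]{HMX14}}]\label{t-HMX}
Fix $d$ and $\delta>0$. Take a log birationally bounded set of projective pairs $(X,\Theta)$ of dimension $d$ such that $K_X+\Theta$ is ample, and all log discrepancies and all non-zero coefficients of $\Theta$ exceed $\delta$. Then the couples $(X,\Supp\Theta)$ form a bounded set.
\end{thm}

\begin{lem}[{\cite[Lemma 3.2]{HMX13}}]\label{l-HMX}
Let $V$ be a normal projective variety of dimension $d$, let $\Sigma$ be a reduced divisor, and let $M$ be a base point free Cartier divisor defining a birational map. Then
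$$
\Sigma\cdot((4d+2)M)^{d-1}\le 2^d\vol(K_V+\Sigma+(4d+2)M).
$$
\end{lem}

\begin{thm}[{\cite[Theorem 1.1]{F}}]\label{t-cone}
Let $(X,\Gamma)$ be a projective pair of dimension $d$, with $\Gamma\ge 0$ and with arbitrary singularities. Then $\overline{NE}(X)$ is generated by the classes on which $K_X+\Gamma$ is non-negative, the image of the closed cone of curves of the non-lc locus, and curves $C$ with $0<-(K_X+\Gamma)\cdot C\le 2d$.
\end{thm}

\section{\bf Boundedness of Fano type fibrations}

Until \ref{ss-proofs} we work over $\C$, we take $d\ge 2$, and we assume Theorem \ref{t-main} in dimension $d-1$. A \emph{fibration} will mean a $(d,r,\ep)$-Fano type fibration with $X$ $\Q$-factorial and $\dim Z>0$. A number is \emph{fixed} if it depends only on $d,r,\ep$ and the constants given in the statement at hand, and \emph{bounded} if it is at most a fixed number. Each statement is proved for all $r$ and $\ep$.

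\subsection{Nefness and volume}

\begin{lem}\label{l-nef}
There is a fixed integer $l\ge 2$ such that the following hold for every fibration $(X,B)\to Z$.
\begin{enumerate}
\item If $0\le\Delta\le B$ and $-(K_X+\Delta)$ is nef and big over $Z$, then $lH-K_X-\Delta$ is nef and big.
\item The volume of $N$ is bounded.
\end{enumerate}
\end{lem}
\begin{proof}
\step{1}{We restrict to a hyperplane section of the base.}
Let $Z'\in|A|$ be general and let $F$ be a component of $f^*Z'$. There is one component if $\dim Z\ge 2$, and there are at most $r$ if $\dim Z=1$. By Bertini's theorem and adjunction, $F$ is of Fano type over $f(F)$, the pair $(F,B|_F)$ is $\ep$-lc, and $K_F+B|_F\sim_\R f^*(L+A)|_F$. Thus $(F,B|_F)\to f(F)$, polarised by $2A$, is a $(d-1,2^dr,\ep)$-Fano type fibration.

By induction and Lemma \ref{l-degree}(2), there is a very ample $J$ on $F$ such that $J^{d-1}$ and the degrees of $B|_F$ and $N|_F\sim_\Q 3H|_F-K_F$ are bounded. So $\vol(N|_F)$ is bounded, by Lemma \ref{l-degree}(1).

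Suppose $0\le P\preceq N$, and take $Z'$ general with respect to $P$ as well. Then $0\le P|_F\preceq N|_F$, so Theorem \ref{t-lct} shows that $(F,(B+tP)|_F)$ is klt for a fixed $t\in(0,1)$. By inversion of adjunction, $(X,B+tP)$ is klt near $f^*Z'$. Since $Z'$ is ample, the non-klt locus of this pair lies in finitely many fibres of $f$. It follows that
\begin{equation}\label{e-cone}
\begin{gathered}
\text{if $0\le\Gamma\le B+tP$ and $K_X+\Gamma$ is nef over $Z$,}\\
\text{then $K_X+\Gamma+2dH$ is nef.}
\end{gathered}
\end{equation}
Indeed, apply Theorem \ref{t-cone}. Curves in the non-lc locus are contracted by $f$, so $K_X+\Gamma$ is non-negative on them. A curve $C$ on which $K_X+\Gamma$ is negative is not contracted, so $H\cdot C\ge 1$.

\step{2}{We prove (1).}
Take $P=B-\Delta$ and $\Gamma=B+tP$. Then
$$
K_X+\Gamma\sim_\R(1+t)f^*L-t(K_X+\Delta)
$$
is nef over $Z$. By \eqref{e-cone} and ampleness of $A-L$, the divisor $(2d+2)H-t(K_X+\Delta)$ is nef. Fix an integer $l>(2d+2)/t$. Then $lH-K_X-\Delta$ is the sum of a positive multiple of $H$ and a nef divisor which is big over $Z$. Hence it is nef with positive top self-intersection.

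\step{3}{We prove (2).}
An MMP on $-K_X$ over $Z$ does not change $\vol(N)$, so by (1) we may assume that $Q=lH-K_X$ is nef. We have $N\preceq Q\preceq lN$. By Step 1,
$$
Q^{d-1}\cdot H=\sum_F\vol(Q|_F)\le w
$$
for a fixed $w$. Fix an integer $b>(2d+1)/t$. We claim that $Q^d\le d(l+b)w$, which proves (2).

Otherwise $Q-(l+b)H=-K_X-bH$ is big, by Siu's inequality \cite[Theorem 2.2.15]{L}. Choose $0\le P\sim_\Q-K_X-bH$, so that $P\preceq N$, and put $\Gamma=(1-t)B+tP$. Then
$$
K_X+\Gamma\sim_\R f^*((1-t)L-tbA).
$$
By \eqref{e-cone} and ampleness of $A-L$, the divisor $(1-t-tb+2d)A$ is nef. This is impossible, because the coefficient is negative and $\dim Z>0$.
\end{proof}

\subsection{Effective birationality and lc complements}

\begin{lem}\label{l-systems}
Given a natural number $j$, there are fixed natural numbers $l,m$ such that the following hold for every fibration $(X,B)\to Z$.
\begin{enumerate}
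\item The system $|m(lH-K_X)|$ defines a birational map.
\item If $0\le\Delta\le\frac12B$ and $j\Delta$ is integral, then there is $\Lambda\ge\Delta$ with $(X,\Lambda)$ lc and $m(K_X+\Lambda)\sim mlH$. In particular, $\Supp\Lambda\le m\Lambda\preceq mlN$.
\end{enumerate}
\end{lem}
\begin{proof}
\step{1}{We show that a direct image is globally generated.}
Let $\Delta$ be as in (2), with $\Delta=0$ in case (1). Take $m\ge 2$ divisible by $j$, by the number in Theorem \ref{t-compl}, and by the numbers in Theorem \ref{t-BAB} for all dimensions less than $d$.

The divisor $-(K_X+\Delta)$ is $\R$-linearly equivalent over $Z$ to $B-\Delta\ge\frac12B$, so it is big over $Z$. Run an MMP on it over $Z$. For any $l$, pushdown identifies the members $D$ of $|m(lH-K_X-\Delta)|$ on the two models. By \ref{ss-models} it preserves the log discrepancies of $(X,\Delta+\frac1mD)$. So by Lemma \ref{l-nef} we may assume that $Q=l_0H-K_X-\Delta$ is nef and big, with $l_0$ fixed.

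Put $\mathcal E=f_*\OO_X(mQ)$. For $i\ge 1$ the divisor $mQ+iH-(K_X+B)$ is nef and big. By Kawamata-Viehweg vanishing, $\OO_X(mQ+iH)$ has neither higher cohomology nor higher direct images on $Z$. Thus $H^s(Z,\mathcal E(iA))=0$ for all $s,i\ge 1$. By Castelnuovo-Mumford regularity, $\mathcal E(iA)$ is globally generated for $i\ge d+1$. Set $l=l_0+d+1$ and
$$
\mathcal F=f_*\OO_X(m(lH-K_X-\Delta))=\mathcal E(m(d+1)A).
$$
Both $\mathcal F$ and $\mathcal F(-A)$ are globally generated.

\step{2}{We prove (1).}
A general fibre $F$ of $f$ is a point or an $\ep$-lc variety with $-K_F$ nef and big. By generic base change and Step 1, our system restricts to the complete system $|-mK_F|$, which is birational. It also separates general fibres, because $\mathcal F(-A)$ has a non-zero section. Hence it is birational.

\step{3}{We prove (2).}
Take a log resolution $V\to X$ on which the pullback of our system is a free system plus a fixed $\Q$-divisor $\Phi$, and on which $\Supp\Phi\cup\Supp\Delta_V$ has simple normal crossings. Let $E$ be a prime divisor on $V$ and let $z$ be a closed point of its image in $Z$.

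Theorem \ref{t-compl} gives a complement $\Delta^+$ over $z$. Then $m(\Delta^+-\Delta)$ is the divisor of a section of $\mathcal F$ near $z$. This section is an $\OO_{Z,z}$-linear combination of global sections, so
$$
\mu_E\Phi\le m\,\mu_E(\Delta^+-\Delta)\le m\,a(E,X,\Delta).
$$
Hence the coefficients of $\Delta_V+\frac1m\Phi$ are at most $1$. By Bertini's theorem we can take $\Lambda=\Delta+\frac1mD$, where $D$ is a general member of the system.
\end{proof}

\subsection{Log birational boundedness}

\begin{lem}\label{l-model}
Given $b>0$, there is a fixed $c$ with the following property. Let $(X,B)\to Z$ be a fibration and let $S\preceq bN$ be a reduced divisor. Then there are a smooth projective variety $W$, a contraction $g\colon W\to Z$, a birational map $W\bir X$ over $Z$, a reduced simple normal crossing divisor $\Sigma$ and a very ample divisor $G$ on $W$ such that
\begin{enumerate}
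\item $\Sigma$ contains the birational transform of $S$ and every divisor contracted by $W\bir X$,
\item $G^d\le c$, and $G-\Sigma$, $G-g^*A$ and $G\pm K_W$ are ample,
\item $p_*q^*G\preceq cN$, where $p\colon V\to X$ and $q\colon V\to W$ is a common resolution.
\end{enumerate}
\end{lem}
\begin{proof}
Take a log resolution $p\colon V\to X$ on which the movable part $M_0$ of the system in Lemma \ref{l-systems}(1) is free. Put $M=M_0+p^*H$, so that $p_*M\preceq(ml+1)N$. Let $\Sigma_V$ be the sum of the birational transform of $S$ and the exceptional prime divisors. Pushing down to $X$ and using \eqref{e-N} and Lemma \ref{l-nef}(2), we see that $M^d$ and $\vol(K_V+\Sigma_V+(4d+2)M)$ are bounded. By Lemma \ref{l-HMX}, so is $\Sigma_V\cdot M^{d-1}$.

The systems $|M_0|$ and $|p^*H|$ map $V$ birationally onto a subvariety $Y\subset\PP^a\times\PP^{a'}$, where $a\le M^d+d$ and $a'\le r+d$. Here $M$ is the pullback of $\OO(1,1)$. Thus $Y$ and the divisorial part $\Sigma_Y$ of the image of $\Sigma_V$ have bounded degree, and they vary in finitely many families.

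Take log resolutions in these families, by working at the generic point of each parameter space and applying Noetherian induction. This gives $\pi\colon W\to Y$. Let $\Sigma$ be the union of $\pi^{-1}\Sigma_Y$ and the exceptional divisors, and let $g$ be induced by the second projection. In the same way we choose $G$ in families so that (2) holds and, as $\pi^*\OO(1,1)$ is big, so that $G\preceq c'\pi^*\OO(1,1)$ with $c'$ fixed.

A prime divisor on $W$ which is not contracted by $\pi$ is a divisor on the normalisation of $Y$, hence on $V$. This gives (1). Replacing $V$ by a model dominating $W$, we get $q^*G\preceq c'M$, which gives (3).
\end{proof}

\subsection{Lower bound on thresholds}\label{ss-threshold}
Let $(X,B)\to Z$ be a fibration and let $0\le P\sim_\R N$. For $s\in[0,1]$ put $B_s=(1-s)B+sP$. Then
$$
K_X+B_s\sim_\R f^*\big(2A-(1-s)(2A-L)\big).
$$
So if $s<1$ and $(X,B_s)$ is $\frac\ep2$-lc, then $(X,B_s)\to Z$, polarised by $2A$, is a $(d,2^dr,\frac\ep2)$-Fano type fibration.

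\begin{prop}\label{p-threshold}
There is a fixed $t\in(0,1)$ such that $(X,B_t)$ is $\frac\ep2$-lc for every fibration and every $P$ as above.
\end{prop}
\begin{proof}
\step{1}{We reduce to bounding one log discrepancy.}
An MMP on $-K_X$ over $Z$ preserves the log discrepancies of all the pairs $(X,B_s)$. By Lemma \ref{l-nef} we may therefore assume that $Q=lH-K_X$ is nef, with $l$ fixed.

Let $s\in[0,1]$ be the largest number such that $(X,B_s)$ is $\frac\ep2$-lc. By convexity it is enough to bound $s$ away from zero, so assume $s<1$. Put $C=B_s$. There is a prime divisor $T$ over $X$ with
\begin{equation}\label{e-T}
\tfrac\ep2=a(T,X,C)\ge(1-s)\ep+s\,a(T,X,P).
\end{equation}
We will bound $a(T,X,P)$ from below.

\step{2}{We choose a bounded model adapted to $T$.}
Let $X'\to X$ be a $\Q$-factorial extraction of $T$, or the identity if $T$ lies on $X$. The divisor $C_{X'}$ is effective and contains $T$. So its support contains that of the pullback of $C$, and it is big over $Z$. Hence $(X',C_{X'})\to Z$, polarised by $2A$, is a $(d,2^dr,\frac\ep2)$-Fano type fibration.

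Apply Lemma \ref{l-systems}(2) to it with $\Delta=0$, to get an lc pair $(X',\Lambda')$. Then apply Lemma \ref{l-model} to it with $S=\Supp\Lambda'$, to get $W,g,\Sigma,G$. Let $\Lambda$ be the pushdown of $\Lambda'$ to $X$, and let $p\colon V\to X$ and $q\colon V\to W$ be a common resolution dominating $X'$. Pushing Lemma \ref{l-model}(3) down to $X$, and using $4H-K_X\preceq 4N$, we get $p_*q^*G\preceq cN$ with $c$ fixed.

Every prime divisor of $W$ outside $\Sigma$ is a divisor on $X'$ outside $\Supp\Lambda'$. So the components of $C_W$ with negative coefficient lie in $\Sigma$. For the same reason, and since $(X',\Lambda')$ is lc, we have $\Lambda_W\le\Sigma$. As $T$ is a divisor on $X'$, this gives
\begin{equation}\label{e-Sigma}
a(T,W,\Sigma)\le a(T,W,\Lambda_W)=a(T,X',\Lambda')\le 1.
\end{equation}

\step{3}{We bound the negative parts of $C_W$ and $P_W$.}
Define $E$ by $K_W+E=q_*p^*K_X$. Then $E\le\Gamma_W$ for every $\Gamma\ge 0$ on $X$. In particular $E\le\Lambda_W\le\Sigma$. Now
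$$
\Sigma-E=\Sigma+K_W-lg^*A+q_*p^*Q,
$$
and since $Q$ and $G$ are nef,
$$
\deg_Gq_*p^*Q\le(p^*Q+q^*G)^d\le\vol(Q+p_*q^*G)\le\vol((l+c)N).
$$
By Lemmas \ref{l-nef}(2) and \ref{l-model}(2), the effective divisor $\Sigma-E$ has degree at most a fixed number $e$. Hence the coefficients of $E$, and so those of $C_W$, are at least $-e$. By Step 2, the divisors
$$
\Omega=\frac{C_W+e\Sigma}{e+1}\qquad\text{and}\qquad P^+=P_W+\Sigma-E
$$
are effective. Their degrees are bounded, because $K_W+C_W\preceq 2g^*A$ and $K_W+P_W\sim_\R 2g^*A$.

\step{4}{We apply Theorem \ref{t-lct} on $W$.}
By convexity $(W,\Omega)$ is $\frac{\ep}{2e+2}$-lc, and by \eqref{e-T} and \eqref{e-Sigma} we have $a(T,W,\Omega)\le 1$. Theorem \ref{t-lct} gives a fixed $u>0$ such that $(W,\Omega+uP^+)$ is klt. Thus $\mu_TP^+\le 1/u$. Since $P_W\le P^+$,
$$
a(T,X,P)=a(T,W,P_W)\ge a(T,W,0)-\mu_TP^+\ge-1/u.
$$
Now \eqref{e-T} gives $s\ge\ep/(2\ep+2/u)$.
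\end{proof}

\subsection{Generators of N\'eron-Severi groups}
The next statement is independent of everything above.

\begin{prop}\label{p-NS}
Given $d\ge 2$ and $c$, there is a number $e$ with the following property. Let $g\colon W\to Z$ be a surjective morphism of complex projective varieties, with $W$ smooth of dimension $d$. Let $G$ and $A$ be very ample divisors on $W$ and $Z$. Assume that
\begin{itemize}
\item $G^d\le c$ and $G-g^*A$ is ample, and
\item $g^*\colon H^2(Z,\OO_Z)\to H^2(W,\OO_W)$ is surjective.
\end{itemize}
Then $N^1(W/Z)$ is spanned by the components of an effective integral divisor of degree at most $e$ with respect to $G$.
\end{prop}
\begin{proof}
\step{1}{We find a space of algebraic classes which is defined topologically.}
The form $(\alpha,\beta)\mapsto\alpha\cdot\beta\cdot G^{d-2}$ on $H^2(W,\Q)$ is non-degenerate by the hard Lefschetz theorem. Put
$$
I=g^*H^2(Z,\Q)+\Q[G],\qquad U=I^\perp.
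$$
Since $g^*$ is a morphism of mixed Hodge structures \cite{D}, $I$ is a Hodge substructure. The surjection in the statement factors as
$$
H^2(Z,\OO_Z)\to\Gr_F^0H^2(Z,\C)\to\Gr_F^0H^2(W,\C)=H^2(W,\OO_W),
$$
by functoriality of the map from $\OO_Z$ to the degree zero part of the Du Bois complex \cite{DB}. Hence $I_\C$ contains $H^{0,2}(W)$, and by conjugation it contains $H^{2,0}(W)$.

It follows that $U$ consists of primitive classes of type $(1,1)$. By the Hodge index theorem the form is negative definite on $U$, so $H^2(W,\Q)=I\oplus U$. By the Lefschetz $(1,1)$ theorem, the integral classes in $U$ are classes of divisors. Classes pulled back from $Z$ vanish on the curves contracted by $g$. Therefore, if $L_1,\dots,L_k$ are divisors whose classes span $U$, then $G,L_1,\dots,L_k$ span $N^1(W/Z)$.

\step{2}{We move these classes in families.}
We have $A^{\dim Z}\le G^d\le c$ and $(G+g^*A)^d\le 2^dc$. So the graphs of the morphisms $g$ occur among the fibres of finitely many smooth projective families $\mathcal W\subset\PP^a\times\PP^a\times\mathcal T$ over smooth connected varieties $\mathcal T$, with $G$ and $g^*A$ induced by the two factors.

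Let $\mathcal Z\subset\PP^a\times\mathcal T$ be the image of $\mathcal W$ under the second projection. The groups $H^2(\mathcal Z_\tau,\Q)$ are the stalks of a constructible sheaf on $\mathcal T$. After stratifying $\mathcal T$ we may assume that this sheaf is locally constant. Then the subspaces $I$ and $U$ of $H^2(\mathcal W_\tau,\Q)$ are preserved by parallel transport.

It is enough to treat one such family. Choose, once and for all, integral classes $u_1,\dots,u_k$ spanning $U$ on one fibre. If $W$ is any fibre satisfying the hypotheses, transport the $u_i$ to $W$ along some path. By Step 1 we obtain the classes of divisors $L_1,\dots,L_k$ which, together with $G$, span $N^1(W/Z)$.

Transport preserves cup products, the class of $G$ and the Chern classes of the fibres. By the Riemann-Roch theorem, the polynomial $x\mapsto\chi(W,L_i+xG)$ depends neither on $W$ nor on the path. Line bundles with a given Hilbert polynomial on the fibres of $\mathcal W\to\mathcal T$ form a bounded family; this is the rank one case of the boundedness of semistable sheaves \cite[Theorem 3.3.7]{HL}. So there is an integer $b$, depending only on the family, such that every $|L_i+bG|$ is non-empty. Take $D_i\in|L_i+bG|$ and $D_0\in|G|$. The components of $D_0+\dots+D_k$ span $N^1(W/Z)$, and its degree is $(kb+1)G^d$.
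\end{proof}

\subsection{A klt complement with large support}

\begin{prop}\label{p-klt}
There are fixed natural numbers $n,h$ such that, for every fibration $(X,B)\to Z$, there is $\Lambda\ge 0$ with the following properties:
\begin{itemize}
\item $(X,\Lambda)$ is klt and $n(K_X+\Lambda)\sim hH$, and
\item the components of $\Lambda$ span $N^1(X/Z)$.
\end{itemize}
\end{prop}
\begin{proof}
\step{1}{We find generators of $N^1(X/Z)$.}
Let $\Lambda_1$ be given by Lemma \ref{l-systems}(2) with $\Delta=0$. Apply Lemma \ref{l-model} to $\Supp\Lambda_1$, and keep its notation. As before, $(\Lambda_1)_W\le\Sigma$.

Since $X$ has rational singularities and is of Fano type over $Z$, Kawamata-Viehweg vanishing gives $Rg_*\OO_W\simeq Rf_*\OO_X\simeq\OO_Z$. So Proposition \ref{p-NS} applies. Together with Lemma \ref{l-degree}, it gives a fixed natural number $e$ and a divisor $D\in|eG|$ such that $D\ge\Sigma$ and the components of $D$ span $N^1(W/Z)$.

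As $W$ is smooth, $K_V-q^*K_W$ is effective and contains every $q$-exceptional divisor. So the components of $q^*D+K_V-q^*K_W$ span $N^1(V/Z)$. As $X$ is $\Q$-factorial, pushdown gives a surjection $N^1(V/Z)\to N^1(X/Z)$, which is well defined by the negativity lemma. Hence the components of the effective integral divisor
$$
S=p_*(q^*D+K_V-q^*K_W)
$$
span $N^1(X/Z)$. Moreover $S\ge p_*q^*D$, and
$$
S=K_X+p_*q^*(D-K_W)\preceq N+(e+1)p_*q^*G\preceq bN
$$
for a fixed $b$.

\step{2}{We put $S$ into an lc complement.}
Choose $P\sim_\R N$ with $P\ge\frac1bS$. Let $t$ be as in Proposition \ref{p-threshold}, and fix an integer $j\ge 2b/t$. Then $\frac1jS\le\frac12B_t$. By \ref{ss-threshold}, we can apply Lemma \ref{l-systems}(2) to $(X,B_t)\to Z$ with $\Delta=\frac1jS$. We get an lc pair $(X,\Lambda_2)$ with $\Lambda_2\ge\frac1jS$. For $i=1,2$ we now have $m_i(K_X+\Lambda_i)\sim h_iH$, with fixed natural numbers $m_i,h_i$.

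\step{3}{We combine the two complements.}
Let $D'\in|eG|$ be general, and put
$$
\Lambda=\frac12(\Lambda_1+\Lambda_2)+\frac1{4j}\,p_*q^*(D'-D).
$$
Then $\Lambda\ge\frac1{2j}S-\frac1{4j}S=\frac1{4j}S$. So $\Lambda$ is effective and its components span $N^1(X/Z)$. The divisor $p_*q^*(D'-D)$ is principal, so $n(K_X+\Lambda)\sim hH$ with $n=4jm_1m_2$ and $h=2j(m_2h_1+m_1h_2)$. Finally, as $(\Lambda_1)_W\le\Sigma\le D$,
$$
\Lambda_W\le\frac12\Big(1-\frac1{2j}\Big)\Sigma+\frac12(\Lambda_2)_W+\frac1{4j}D'.
$$
The first two terms form the average of a klt boundary and a sub-lc one, so their sum is sub-klt. Adding the last term preserves this, by Bertini's theorem. Thus $(W,\Lambda_W)$ is sub-klt, and $(X,\Lambda)$ is klt by \ref{ss-models}.
\end{proof}

\subsection{Proofs of \ref{t-main}, \ref{t-log} and \ref{t-sing}}\label{ss-proofs}

\begin{proof}[Proof of Theorem \ref{t-main}]
\step{1}{We make some reductions.}
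Each fibration is defined over a countable algebraically closed subfield, which embeds in $\C$. The hypotheses are unaffected by extensions of algebraically closed fields. So is the conclusion, since a very ample divisor over the larger field specialises to one with the same intersection numbers. We may thus work over $\C$. Since $B\preceq H-K_X$, Lemma \ref{l-degree}(2) shows that it is enough to bound $J^d$ and $\deg_JH$.

If $Z$ is a point, then $H\sim 0$. Choose a klt pair $(X,C)$ with $-(K_X+C)$ ample, and apply Theorem \ref{t-BAB} to the $\frac\ep2$-lc pair $(X,\frac12(B+C))$. If $d=\dim Z=1$, then $X=Z$ and we take $J=A$. So we may assume that $d\ge 2$ and $\dim Z>0$ and, by induction, that the theorem holds in dimension $d-1$.

\step{2}{We find a relatively ample divisor supported on a complement.}
Let $\pi\colon X'\to X$ be a small $\Q$-factorialisation. Let $\Lambda'$ on $X'$ be given by Proposition \ref{p-klt}, and put $\Lambda=\pi_*\Lambda'$. Then $(X,\Lambda)$ is klt and $n(K_X+\Lambda)\sim hH$ is Cartier. Hence all log discrepancies and all non-zero coefficients of $\Lambda$ are at least $\frac1n$. By \eqref{e-N},
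$$
\Supp\Lambda'\le n\Lambda'\preceq(h+n)(2\pi^*H-K_{X'}).
$$
Since $\pi$ is small, Lemma \ref{l-model} shows that the pairs $(X,\Lambda)$ are log birationally bounded.

Let $R_0$ be any ample Cartier divisor on $X$. There is a $\Q$-divisor $R'$ supported on $\Lambda'$ and numerically equivalent to $\pi^*R_0$ over $Z$. As $X'$ is of Fano type over $Z$, the base point free theorem gives $R'\sim_\Q\pi^*R_0$ over $Z$. Thus $R=\pi_*R'$ is $\Q$-Cartier, ample over $Z$, and supported on $\Lambda$.

\step{3}{We conclude.}
Put $\Theta=\Lambda+\eta R$, where $\eta>0$ is a small rational number which may depend on $X$. Then $K_X+\Theta\sim_\Q\frac hnH+\eta R$ is ample and $\Supp\Theta=\Supp\Lambda$. All log discrepancies of $(X,\Theta)$ and all non-zero coefficients of $\Theta$ exceed $\frac1{2n}$. By Theorem \ref{t-HMX}, there is a very ample divisor $J$ on $X$ with $J^d$ and $\deg_J\Supp\Lambda$ bounded. By Lemma \ref{l-degree}(2),
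$$
\deg_JH=\frac nh\deg_J(K_X+\Lambda)
$$
is bounded as well.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t-log} and \ref{t-sing}]
Take $J$ and $c$ as in Theorem \ref{t-main}. In Theorem \ref{t-log} we have $\deg_J\Supp\Delta\le c/\delta$, which gives boundedness. In Theorem \ref{t-sing}, the degree of $P$ is at most that of $H+B$ or of $H-K_X$. It is therefore bounded, and Theorem \ref{t-lct} applies.
\end{proof}

\section{\bf Generalised Fano type fibrations}

We absorb the nef part into the boundary, by the same perturbation as in \cite{B24}.

\begin{proof}[Proof of Theorem \ref{t-gen}]
It is enough to find $\Gamma\ge\frac12B$ such that $(X,\Gamma)\to Z$ is a $(d,r,\frac\ep2)$-Fano type fibration, for then Theorem \ref{t-main} applies to it. Such a divisor can be pushed down from a small $\Q$-factorialisation, so assume that $X$ is $\Q$-factorial.

Take a log resolution $\phi\colon X'\to X$ carrying the nef part $M'$, so that $M=\phi_*M'$, and write
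$$
K_{X'}+B'+M'=\phi^*(K_X+B+M),\qquad K_{X'}+E=\phi^*K_X.
$$
The generalised $\ep$-lc condition says that $(X',B')$ is sub-$\ep$-lc. The divisor $B+M$ is pseudo-effective and big over $Z$, so $B+M+H$ is big. Write $\phi^*(B+M+H)\sim_\R C+Q$ with $C\ge 0$ and $Q$ ample.

Choose $\alpha\in(0,\frac12)$ so small that $A-(L+\alpha A)$ is ample and $(X',(1-\alpha)B'+\alpha(E+C))$ is sub-$\frac\ep2$-lc. The divisor $(1-\alpha)M'+\alpha Q$ is ample. Let $R\ge 0$ be a general divisor $\R$-linearly equivalent to it, with coefficients at most $\frac12$, and put
$$
\Gamma'=(1-\alpha)B'+\alpha(E+C)+R.
$$
Then $(X',\Gamma')$ is sub-$\frac\ep2$-lc and $K_{X'}+\Gamma'\sim_\R\phi^*f^*(L+\alpha A)$. So $\Gamma=\phi_*\Gamma'\ge(1-\alpha)B$ has the required properties.
\end{proof}

\end{document}
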